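\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}^{d-1}}
\newcommand{\thf}{\frac{1}{2}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{An elementary proof of the limit theorem for the diameter of a
  random sample in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short self-contained proof of the Weibull limit law of
  Mayer and Molchanov for the largest distance between $n$ i.i.d.\
  points in the unit ball of dimension $d\geq2$. An induction over the
  pairs of points, based on the union bound, shows that the distances
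  may be treated as independent. For uniform points, all that is left
  is to compute the volume of a cap. No Poisson approximation is used.
  The argument also gives the general theorem of Mayer and Molchanov
  for non-uniform points, with two of its assumptions removed, and
  their theorem for spherically symmetric distributions.

  \noindent AMS 60D05; 60G55; 60G70
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $P_n$ be the random polytope spanned by a sample
$\Xi_n=\{\xi_1,\dots,\xi_n\}$ of i.i.d.\ points in $\R^d$. Its
\emph{diameter}
\begin{displaymath}
  \diam P_n=\diam\Xi_n=\max_{1\leq i<j\leq n}\|\xi_i-\xi_j\|
\end{displaymath}
is a maximum of identically distributed but dependent random
variables, so classical extreme value theory does not apply to it
directly.

Limit laws for the diameter of samples with unbounded support can be
found in \cite{mat:ruk93,jam:jan15}. For bounded support, Appel, Najim
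and Russo \cite{app:naj:rus02} treated planar sets that are
sufficiently pointed at the ends of their longest chord, and gave
bounds for the disk. The limit law for the unit ball $B\subset\R^d$
was found by Mayer and Molchanov \cite[Th.~1.1]{may:mol} and
independently by Lao, see \cite{lao10} and \cite[Sec.~3]{lao:may}.

\begin{theorem}
  \label{thr:uniform}
  Let $d\geq2$ and let $\xi_1,\xi_2,\dots$ be independent and uniform
  in $B$. Then, for every $t>0$,
  \begin{multline*}
    \lim_{n\to\infty}\Prob{n^{\frac{4}{d+3}}(2-\diam P_n)\leq t}\\
    =1-\exp\left\{-\frac{2^d d\,\Gamma(\frac{d}{2}+1)}
      {\sqrt{\pi}(d+1)(d+3)\Gamma(\frac{d+1}{2})}\,
      t^{\frac{d+3}{2}}\right\}.
  \end{multline*}
\end{theorem}

In \cite{may:mol} this is derived from a general theorem for Poisson
processes. The proof packs the sphere with spherical balls of varying
sizes, separates them to gain independence, estimates the contributions
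of each ball and of the uncovered part, and then de-Poissonises.

The shortest earlier route known to us is that of Lao and of Lao and
Mayer \cite{lao:may}. It rests on the Poisson limit theorem for
$U$-statistics of Silverman and Brown \cite{sil:bro78}, which is in
turn proved by coupling or by the Chen--Stein method
\cite{bar:hol:jan92}. Its hypotheses are checked in \cite{lao:may} by
an angular expansion and a Dirichlet integral for two points, followed
by a separate estimate for three points. The recent extension to
ellipsoids \cite{hen:jam26} follows the same plan.

The proof given here removes the Poisson limit theorem from this
scheme, and quotes no other result in its place. It is remarked in
\cite{may:mol} that the limit law is the one that $\binom n2$
independent distances would produce. We prove this comparison
directly, by inspecting the pairs one at a time. The number of long
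distances is never considered, so no moments, couplings or Stein
equations appear. In the uniform case the main term and the error term
are both read off from the volume of a cap.

The ingredients have precedents. Adding one event at a time is the
method of Boppana and Spencer \cite{bop:spe89} and of Isaev, Rodionov,
Zhang and Zhukovskii \cite{irzz}, who extend an inequality of Dubickas
\cite{dub08}. Lemma~\ref{le:compare} below can be deduced from
\cite[Th.~2.1]{irzz}, and we do not claim it as a new inequality. In
our setting, conditioning on two sample points replaces the separate
upper and lower estimates of \cite{irzz} by a single line. Related
bounds for planar Poisson processes were derived from Janson's
inequality in \cite{pac:spe}. The distribution of the distance between
two uniform points in a ball is classical \cite{ham50}, and its
relevance is noted in \cite[Sec.~5.1]{may:mol}. Our contribution is
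the resulting proof, together with an averaging argument that replaces
the packing in the general theorem of \cite{may:mol}.

The whole proof of Theorem~\ref{thr:uniform} consists of
Lemmas~\ref{le:compare} and~\ref{le:cap}, Theorem~\ref{thr:general}
and the computation in Section~\ref{sec:ball}. The rest of the paper
shows that the method also yields the more general Weibull limit
theorems of \cite{may:mol}. The end of Section~\ref{sec:binomial} and
Section~\ref{sec:poisson} prove \cite[Th.~2.7, 2.8]{may:mol} on
non-uniform points, and Section~\ref{sec:spherical} proves
\cite[Th.~4.2]{may:mol} on spherically symmetric ones.

\bigskip

Throughout, $\xi_1,\xi_2,\dots$ are independent points with a common
distribution $\kappa$ on $B$. We write $\mu_d$ for the Lebesgue
measure, $\mu_{d-1}$ for the surface measure on the unit sphere
$\Sphere$, and $\omega_d=\pi^{d/2}/\Gamma(\frac d2+1)$ for the volume
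of $B$. The cap of height $h$ in direction $u\in\Sphere$ is
\begin{displaymath}
  D_h(u)=\{y\in B:\;\langle y,u\rangle\geq1-h\}\,.
\end{displaymath}
The symbols $\sim$, $O$ and $o$ refer to the argument decreasing to
zero.

\section{Diameters for binomial processes}
\label{sec:binomial}

For $s\in(0,\thf)$, call two points $x,y\in B$ \emph{far} if
$\|x-y\|\geq2-s$, and put
\begin{displaymath}
  p(s)=\Prob{\|\xi_1-\xi_2\|\geq2-s}\,,\qquad
  \theta(s)=\sup_{x\in B}\Prob{\|\xi_1-x\|\geq2-s}\,.
\end{displaymath}
The first lemma contains all the probability theory that we need.

\begin{lemma}
  \label{le:compare}
  For every $\kappa$ and every $n\geq2$,
  \begin{displaymath}
    \Big|\Prob{\diam\Xi_n<2-s}-(1-p(s))^{\binom n2}\Big|
    \leq2n\theta(s)\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Write $p=p(s)$ and $\varepsilon=2n\theta(s)$. List the $\binom n2$
  pairs of indices in any order. Let $F_k$ be the event that the
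  points of the $k$th pair are far, and $E_k$ the event that none of
  $F_1,\dots,F_k$ occurs. We show by induction that
  $|\PP(E_k)-(1-p)^k|\leq\varepsilon$. This is trivial for $k=0$, and
  for $k=\binom n2$ it is the lemma.

  Let $\{i,j\}$ be the $k$th pair, and let $G$ be the event that no
  earlier pair disjoint from $\{i,j\}$ is far. Then $G$ is independent
  of $(\xi_i,\xi_j)$ and contains $E_{k-1}$. On $G\setminus E_{k-1}$,
  one of the other $n-2$ points is far from $\xi_i$ or from $\xi_j$.
  By the union bound, almost surely
  \begin{displaymath}
    \PP(G)-\varepsilon\leq\PP(E_{k-1}\mid\xi_i,\xi_j)\leq\PP(G)\,.
  \end{displaymath}
  Integrate this over $F_k$, which is determined by $(\xi_i,\xi_j)$,
  and also over the whole probability space. We see that
  $\PP(E_{k-1}\cap F_k)$ and $p\,\PP(E_{k-1})$ both lie between
  $p\,\PP(G)-p\varepsilon$ and $p\,\PP(G)$. Since
  $E_k=E_{k-1}\setminus F_k$,
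  \begin{displaymath}
    |\PP(E_k)-(1-p)\PP(E_{k-1})|\leq p\varepsilon\,.
  \end{displaymath}
  By the induction hypothesis,
  $|\PP(E_k)-(1-p)^k|\leq p\varepsilon+(1-p)\varepsilon=\varepsilon$.
\end{proof}

To bound $\theta(s)$, we note that the points far from a given point
lie in one cap.

\begin{lemma}
  \label{le:cap}
  If $x,y\in B$ are far, then both have norm at least $1-s$, and
  $y\in D_{2s}(u)$ for $u=-x/\|x\|$.
\end{lemma}
\begin{proof}
  The first claim is the triangle inequality. For the second,
  \begin{displaymath}
    -2\langle x,y\rangle=\|x-y\|^2-\|x\|^2-\|y\|^2
    \geq(2-s)^2-2\geq2(1-2s)>0\,,
  \end{displaymath}
  and it remains to divide by $2\|x\|\leq2$.
\end{proof}

\begin{theorem}
  \label{thr:general}
  Suppose that, for some $\gamma,\sigma_0\in(0,\infty)$,
  \begin{equation}
    \label{eq:cond}
    p(s)\sim\sigma_0s^\gamma\quad\text{and}\quad
    \theta(s)=o(s^{\gamma/2})\,.
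  \end{equation}
  Then
  \begin{equation}
    \label{eq:limit}
    \lim_{n\to\infty}\Prob{n^{2/\gamma}(2-\diam\Xi_n)\leq t}
    =1-e^{-\thf\sigma_0t^\gamma}\,,\quad t\geq0\,.
  \end{equation}
\end{theorem}
\begin{proof}
  For $t>0$ apply Lemma~\ref{le:compare} with $s=tn^{-2/\gamma}$, for
  which $\binom n2p(s)\to\thf\sigma_0t^\gamma$ and $n\theta(s)\to0$.
  The case $t=0$ follows by monotonicity in $t$.
\end{proof}

A reader interested only in Theorem~\ref{thr:uniform} may now turn to
Section~\ref{sec:ball}.

The general theorem of \cite{may:mol} is phrased in terms of local
conditions. To state them, define for $u\in\Sphere$, $r>0$ and
$A\subset\Sphere$
\begin{gather*}
  C(u,r)=\{v\in\Sphere:\;\|v-u\|\leq r\}\,,\qquad
  D_s(A)=\bigcup_{v\in A}D_s(v)\,,\\
  C_s(u,r)=\{\rho v:\;v\in C(u,r),\ 2-s\leq\rho\leq2\}\,.
\end{gather*}

\begin{theorem}
  \label{thr:local}
  Let $\gamma>0$, $\delta\in(0,\thf)$, and let $\sigma$ be a measure
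  on $\Sphere$ of total mass $\sigma_0\in(0,\infty)$. Suppose that
  \begin{align}
    \label{eq:su}
    \Prob{\xi_1-\xi_2\in C_s(u,s^\delta)}
    &=(1+o(1))\,s^\gamma\sigma(C(u,s^\delta))\,,\\
    \label{eq:ba}
    \kappa(D_s(C(u,s^\delta)))&=o(s^{\gamma/2})\,,
  \end{align}
  where both $o$-terms are uniform in $u\in\Sphere$. Then
  (\ref{eq:cond}) holds, and hence so does (\ref{eq:limit}).
\end{theorem}
\begin{proof}
  The relation $v\in C(u,r)$ is symmetric in $u$ and $v$, and
  $m(r)=\mu_{d-1}(C(v,r))>0$ does not depend on $v$. By Fubini's
  theorem,
  \begin{align*}
    \int_{\Sphere}\Prob{\xi_1-\xi_2\in C_s(u,r)}\,\mu_{d-1}(du)
    &=m(r)p(s)\,,\\
    \int_{\Sphere}\sigma(C(u,r))\,\mu_{d-1}(du)&=m(r)\sigma_0\,.
  \end{align*}
  Thus, integrating (\ref{eq:su}) over $u$ gives
  $p(s)\sim\sigma_0s^\gamma$.

  Now let $y$ be far from $x$, and put $u=-x/\|x\|$ and $v=y/\|y\|$.
  By Lemma~\ref{le:cap}, $y\in D_s(v)$ and
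  $\langle v,u\rangle\geq\langle y,u\rangle\geq1-2s$, so that
  $\|v-u\|\leq2\sqrt s$. For small $s$ we have $2\sqrt s\leq s^\delta$,
  and then every point far from $x$ lies in $D_s(C(u,s^\delta))$.
  Hence (\ref{eq:ba}) gives $\theta(s)=o(s^{\gamma/2})$.
\end{proof}

In \cite[Th.~2.7]{may:mol}, conditions (\ref{eq:su}) and (\ref{eq:ba})
are imposed uniformly over a non-degenerate interval of exponents
$\delta$, and $\sigma$ must in addition satisfy a continuity condition
\textbf{(S)} with respect to $\mu_{d-1}$. Both requirements serve the
packing argument, and \cite[Th.~2.8]{may:mol} drops them for $d=2$.
Theorem~\ref{thr:local} needs neither of them in any dimension.

\section{Poissonisation}
\label{sec:poisson}

The general results of \cite{may:mol} are stated for the Poisson
process $\Pi_{n\kappa}$ with intensity measure $n\kappa$. Since
Lemma~\ref{le:compare} holds for each sample size, it covers this case
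too.

\begin{theorem}
  \label{thr:poisson}
  If (\ref{eq:cond}) holds, then (\ref{eq:limit}) remains true with
  $\Pi_{n\kappa}$ in place of $\Xi_n$.
\end{theorem}
\begin{proof}
  Realise $\Pi_{n\kappa}$ as $\Xi_N$, where $N$ is Poisson with mean
  $n$ and independent of the points. Samples of size $0$ or $1$ are
  given diameter zero, so that Lemma~\ref{le:compare} is trivially
  true for them. Conditioning on $N$ gives
  \begin{displaymath}
    \Big|\Prob{\diam\Pi_{n\kappa}<2-s}-\E(1-p(s))^{\binom N2}\Big|
    \leq2n\theta(s)\,.
  \end{displaymath}
  Take $s=tn^{-2/\gamma}$ with $t>0$, so that the right-hand side tends
  to zero. Since $N/n\to1$ in probability, the expectation tends to
  $e^{-\thf\sigma_0t^\gamma}$ by bounded convergence. The case $t=0$
  again follows by monotonicity.
\end{proof}

Theorems~\ref{thr:local} and~\ref{thr:poisson} together contain
\cite[Th.~2.7, 2.8]{may:mol}.

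\section{Spherically symmetric distributions}
\label{sec:spherical}

If $\kappa$ is spherically symmetric, then $2-\|\xi_1-\xi_2\|$ is to
first order a sum of three independent terms, two radial and one
angular. The following standard fact describes such sums near zero.

\begin{lemma}
  \label{le:sum}
  Let $X,Y\geq0$ be independent, with
  $\Prob{X\leq s}\sim c_1s^\alpha/\Gamma(\alpha+1)$ and
  $\Prob{Y\leq s}\sim c_2s^\beta/\Gamma(\beta+1)$, where $\alpha\geq0$
  and $\beta,c_1,c_2>0$. Then
  \begin{displaymath}
    \Prob{X+Y\leq s}\sim
    \frac{c_1c_2\,s^{\alpha+\beta}}{\Gamma(\alpha+\beta+1)}\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Conditioning on $X$ and using Fubini's theorem, we get
  \begin{displaymath}
    \Prob{X+Y\leq s}\sim\frac{c_2\,\E(s-X)_+^\beta}{\Gamma(\beta+1)}
    =\frac{c_2}{\Gamma(\beta)}
    \int_0^s(s-x)^{\beta-1}\Prob{X\leq x}\,dx\,.
  \end{displaymath}
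  Insert the asymptotic form of $\Prob{X\leq x}$ and evaluate the Beta
  integral.
\end{proof}

\begin{theorem}
  \label{thr:spherical}
  Let $d\geq2$, and let $\kappa$ be spherically symmetric with
  $\Prob{1-\|\xi_1\|\leq s}\sim as^\alpha$ for some $a>0$ and
  $\alpha\geq0$. Then (\ref{eq:cond}) holds with
  \begin{displaymath}
    \gamma=\frac{d-1}{2}+2\alpha\,,\qquad
    \sigma_0=\frac{a^2\,\Gamma(\alpha+1)^2\,\Gamma(d-1)}
    {\Gamma(\frac{d-1}{2})\,\Gamma(\gamma+1)}\,,
  \end{displaymath}
  so that (\ref{eq:limit}) holds for both $\Xi_n$ and $\Pi_{n\kappa}$.
\end{theorem}
\begin{proof}
  Write $\xi_i=(1-\eta_i)U_i$ for $i=1,2$, where $\eta_i=1-\|\xi_i\|$
  and $U_i$ is uniform on $\Sphere$ and independent of $\eta_i$. Put
  $b=(d-1)/2$. The density of $\langle U_1,U_2\rangle$ is proportional
  to $(1-x^2)^{b-1}$, so $\eta_3=\thf(1+\langle U_1,U_2\rangle)$ has
  the Beta distribution with parameters $(b,b)$, and
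  \begin{displaymath}
    \Prob{\eta_3\leq s}\sim
    \frac{\Gamma(2b)}{\Gamma(b)}\,\frac{s^b}{\Gamma(b+1)}\,.
  \end{displaymath}
  Let $\zeta=\eta_1+\eta_2$ and $Z=\zeta+\eta_3$. Lemma~\ref{le:sum},
  applied first with $Y=\eta_3$ and then with $Y=\eta_2+\eta_3$, gives
  $\Prob{Z\leq s}\sim\sigma_0s^\gamma$. Expanding the square,
  \begin{displaymath}
    1-\tfrac14\|\xi_1-\xi_2\|^2
    =(1-\tfrac14\zeta)\zeta+(1-\eta_1)(1-\eta_2)\eta_3\,.
  \end{displaymath}
  This quantity lies between $(1-\zeta)Z$ and $Z$. The two points are
  far exactly when it is at most $s-s^2/4$, and in that case
  $\zeta\leq s$ by the triangle inequality. Therefore
  \begin{displaymath}
    \Prob{Z\leq s-s^2/4}\leq p(s)\leq\Prob{Z\leq s/(1-s)}\,,
  \end{displaymath}
  and $p(s)\sim\sigma_0s^\gamma$.

  If $\xi_1$ is far from $x$, then Lemma~\ref{le:cap} gives
  $\eta_1\leq s$ and $\thf(1+\langle U_1,x/\|x\|\rangle)\leq s$. The
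  last variable is independent of $\eta_1$ and distributed as
  $\eta_3$. Hence
  \begin{displaymath}
    \theta(s)\leq\Prob{\eta_1\leq s}\,\Prob{\eta_3\leq s}
    =O(s^{\alpha+b})\,,
  \end{displaymath}
  and $\alpha+b>\alpha+b/2=\gamma/2$.
\end{proof}

By the duplication formula for the Gamma function, $\sigma_0$ is the
constant of \cite[Th.~4.2]{may:mol}, both for $\alpha=0$ and for
$\alpha>0$.

\section{Examples}
\label{sec:examples}

\subsection{Uniform points in the ball}
\label{sec:ball}

This is the case $\alpha=1$, $a=d$ of Theorem~\ref{thr:spherical}, but
it is quicker to check (\ref{eq:cond}) directly.

\begin{proof}[Proof of Theorem~\ref{thr:uniform}]
  A cap of height $h$ has volume
  \begin{displaymath}
    V(h)=\omega_{d-1}\int_0^h(2y-y^2)^{\frac{d-1}{2}}\,dy
    \sim\frac{\omega_{d-1}}{d+1}\,(2h)^{\frac{d+1}{2}}\,.
  \end{displaymath}
  The density of $\xi_1-\xi_2$ at $z$ is
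  $\mu_d(B\cap(B+z))/\omega_d^2$. If $\|z\|=2-r$, the lens
  $B\cap(B+z)$ consists of two caps of height $r/2$. In polar
  coordinates,
  \begin{displaymath}
    p(s)=\int_0^s\frac{2V(r/2)}{\omega_d^2}\cdot d\,\omega_d(2-r)^{d-1}\,dr
    \sim\frac{2^{d+1}d}{(d+1)(d+3)}\,\frac{\omega_{d-1}}{\omega_d}\,
    s^{\frac{d+3}{2}}\,.
  \end{displaymath}
  By Lemma~\ref{le:cap},
  $\theta(s)\leq V(2s)/\omega_d=O(s^{(d+1)/2})$, which is
  $o(s^{(d+3)/4})$ because $d>1$. Thus Theorem~\ref{thr:general}
  applies with $\gamma=(d+3)/2$, and
  $\omega_{d-1}/\omega_d=\Gamma(\frac d2+1)/(\sqrt\pi\,\Gamma(\frac{d+1}{2}))$
  gives the stated constant.
\end{proof}

Theorem~\ref{thr:poisson} gives the same limit for the homogeneous
Poisson process in $B$, which is \cite[Th.~5.1]{may:mol}.

\subsection{Uniform points on the sphere}

For the uniform distribution on $\Sphere$, $d\geq2$,
Theorem~\ref{thr:spherical} with $\alpha=0$ and $a=1$ gives
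\begin{displaymath}
  \lim_{n\to\infty}\Prob{n^{\frac{4}{d-1}}(2-\diam\Xi_n)\leq t}
  =1-\exp\left\{-\frac{\Gamma(d-1)\,t^{\frac{d-1}{2}}}
    {2\,\Gamma(\frac{d-1}{2})\Gamma(\frac{d+1}{2})}\right\},
\end{displaymath}
and likewise for $\Pi_{n\kappa}$. This is \cite[Th.~5.2]{may:mol}; see
also \cite{app:rus06}.

\subsection{Uniform points on a segment}

If $\kappa$ is uniform on a diameter of $B$, then $p(s)=s^2/4$ and
$\theta(s)=s/2$. The limit distribution function of $n(2-\diam\Xi_n)$
is $1-(1+t/2)e^{-t/2}$, see \cite[Sec.~5.5]{may:mol}, and this is not
of the form (\ref{eq:limit}). Hence $o$ cannot be replaced by $O$ in
(\ref{eq:cond}). Such non-Weibull limits are the subject of a separate
result, \cite[Th.~2.9]{may:mol}, which we do not treat here.

\end{document}
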